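\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\newtheorem{Question}{Question}
\newtheorem*{Organization}{Organization}
\theoremstyle{plain}
\newtheorem{Theorem}[Remark]{Theorem}
\newtheorem{Proposition}[Remark]{Proposition}
\newtheorem{Lemma}[Remark]{Lemma}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\mm}{\mathfrak{m}}

\title{Lifting Is Not Birational: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liedtke and Satriano showed that liftability is not a birational invariant of smooth projective varieties of dimension $d\geq3$, and that for $d\geq5$ it can be destroyed by blowing up $\PP^d$ once, in a smooth center. We give a short proof in which the only obstruction is the formula $d(t^p)=p\,t^{p-1}dt$. It treats ramified and unramified lifts at the same time. As a byproduct, we obtain in every odd characteristic a nodal surface that lifts to $W(k)$ although none of its smooth models lifts to $W_2(k)$.
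\end{abstract}

\maketitle

\section{Introduction}

It has been known since Serre's note \cite{serre} that a smooth projective variety in characteristic $p$ need not come from characteristic $0$. For smooth surfaces, the existence of a lift depends only on the function field. This led Liedtke and Satriano \cite{LS} to the following problem.

\begin{Question}\label{question}
Among proper varieties that are smooth or have only rational double points, is liftability to $W_n(k)$ preserved by birational equivalence?
\end{Question}

Their main theorem \cite[Theorem 1.1]{LS}, stated in detail as \cite[Theorems 2.3 and 2.4]{LS}, says that the answer is no for smooth varieties of every dimension $d\geq3$. For $d\geq5$ it provides two blow-ups of $\PP^d_k$ in smooth centers, one with no lift to $W_2(k)$ and one with no formal lift to a ramified extension of $W(k)$. We reprove this theorem in a slightly stronger form.

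\begin{Theorem}\label{thm:main}
Let $k$ be an algebraically closed field of characteristic $p>0$.
\begin{enumerate}
\item For every $d\geq3$, there are a smooth ruled $d$-fold $X$ that lifts projectively to $W(k)$ and a smooth curve in $X$ whose blow-up lifts to no Artinian local ring $A$ with $pA\neq0$.
\item For every $d\geq5$, there is a smooth connected surface in $\PP^d_k$ whose blow-up lifts to no Artinian local ring $A$ with $pA\neq0$.
\end{enumerate}
In particular, these blow-ups lift neither to $W_2(k)$ nor formally to any ramified extension of $W(k)$.
\end{Theorem}

The proof in \cite{LS} consists of three separate constructions. The first combines Raynaud's counter-examples to Kodaira vanishing \cite{raynaud} with the theorem of Deligne and Illusie \cite{DI}. The second combines the Bogomolov--Miyaoka--Yau inequality, its failure in characteristic $p$, and Grothendieck's existence theorem. The third, which covers $d=3,4$, uses Raynaud's special ruled surfaces to find a curve that maps to the base by Frobenius.

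We keep the idea of the third construction and show that it suffices for everything. No special ruled surface is needed: if $C$ is a plane curve, then the graph of Frobenius already lies in $C\times\PP^2$. A lift of the blow-up of this graph forces $p=0$, as one sees by differentiating $t^p$. A sufficiently ample surface in this threefold inherits the obstruction, and it serves as the center in $\PP^d_k$. All the results listed in the previous paragraph are thereby avoided. What remains is textbook material and two classical \v{C}ech arguments, due to Horikawa \cite{horikawa} and Kodaira \cite{kodaira}, which we include.

The simplest earlier examples that we know of are those of Achinger and Zdanowicz \cite{AZ}. Their first construction also blows up a graph of Frobenius, that of a homogeneous space. It starts in dimension $6$ and relies on theorems of Paranjape--Srinivas and Buch--Thomsen--Lauritzen--Mehta. Their second construction blows up the $\mathbb{F}_p$-points and then the $\mathbb{F}_p$-lines of $\PP^3$, and has analogues in higher dimension. It is elementary and excludes all rings with $p\neq0$, and unlike ours it yields a rational threefold. However, its proof has to carry the incidence relations through successive blow-ups, recover coplanarity, and then coordinatize a projective plane over a ring. It also does not give a blow-up of $\PP^d$ in a smooth center. In the proof below, each example has one connected center, so there are no incidences to follow.

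The same obstruction also answers Question \ref{question} for surfaces.

\begin{Theorem}\label{thm:surfaces}
Let $k$ be an algebraically closed field of characteristic $p\geq3$. There is a surface $X$ over $k$ with only $A_1$-singularities that lifts projectively to $W(k)$, such that no smooth proper surface birational to $X$ lifts to $W_2(k)$.
\end{Theorem}

For $p\geq7$, examples with $A_{p-1}$-singularities were given in \cite[Theorem 3.4]{LS}, using computations of Ekedahl and again \cite{DI}. We do not revisit the other topics of \cite{LS}, such as small resolutions and stacks.

\begin{Organization}
Section \ref{sec:higher} contains the complete proof of Theorem \ref{thm:main}. Section \ref{sec:surfaces} is a supplement in which we prove Theorem \ref{thm:surfaces}.
\end{Organization}

\section*{Notation and Conventions}

As in \cite[Theorems 2.3 and 2.4]{LS}, the field $k$ is algebraically closed of characteristic $p>0$. Varieties are integral and separated, and $\Theta_X$ is the tangent sheaf of a smooth variety $X$.

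The letter $A$ denotes an Artinian local ring with maximal ideal $\mm$ and residue field $k$. A \emph{lift} of a $k$-scheme $X$ to $A$ is a flat $A$-scheme $X'$ with an identification $X'\otimes_Ak=X$. If $X$ is smooth, then $X'$ is smooth over $A$. A \emph{formal lift} to a complete Noetherian local ring $R$ with residue field $k$ is a compatible system of lifts to the rings $R/\mm_R^n$. If $p\neq0$ in $R$, then $p\neq0$ in $R/\mm_R^n$ for large $n$. Thus the last sentence of Theorem \ref{thm:main} follows from (1) and (2).

\section{Smooth counter-examples}\label{sec:higher}

In \S\ref{subsec:general} we recall when morphisms and divisors extend to a given lift. In \S\ref{subsec:frobenius} we compute the obstruction, and in \S\ref{subsec:examples} we construct the examples.

\subsection{Two classical lifting results}\label{subsec:general}

Both results are proved by induction on the length of $A$, the case $A=k$ being trivial. So we fix an ideal $(\varepsilon)\subset A$ of length one and use a bar for objects over $\bar A=A/(\varepsilon)$.

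Recall that a smooth affine $\bar A$-scheme lifts to $A$, uniquely up to isomorphism. Moreover, if $U'$ and $V'$ are smooth over $A$ and $V'$ is affine, then every morphism $\bar V\to\bar U$ lifts to a morphism $V'\to U'$. These lifts form a torsor under the sections of the pull-back of $\Theta_U$ to $V$, so that we may speak of the difference of two of them.

\begin{Proposition}[Horikawa]\label{prop:maps}
Let $f:Y\to X$ be a morphism of smooth varieties such that
$$
f^*\,:\,H^i(X,\Theta_X)\,\to\,H^i(Y,f^*\Theta_X)
$$
is surjective for $i=1$ and injective for $i=2$. Then for every lift $Y'$ of $Y$ to $A$, there are a lift $X'$ of $X$ and an $A$-morphism $Y'\to X'$ lifting $f$. The hypothesis holds if
\begin{enumerate}
\item[(a)] $Rf_*\OO_Y=\OO_X$, or
\item[(b)] $f$ is the inclusion of a divisor and $H^2(X,\Theta_X(-Y))=0$.
\end{enumerate}
\end{Proposition}

\begin{proof}
By induction, we have a lift $\bar f:\bar Y\to\bar X$. Choose affine open covers $\{V_a\}$ of $Y$ and $\{U_a\}$ of $X$ with $f(V_a)\subseteq U_a$, allowing repetitions. Choose lifts $U'_a$ of $\bar U_a$, isomorphisms $\varphi_{ab}$ from $U'_b$ to $U'_a$ over $U_a\cap U_b$ lifting the identity, and lifts $f_a:Y'|_{V_a}\to U'_a$ of $\bar f$. The differences
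$$
\gamma_{abc}\,=\,\varphi_{ab}\varphi_{bc}-\varphi_{ac}
\qquad\text{and}\qquad
\beta_{ab}\,=\,\varphi_{ab}f_b-f_a
$$
form a \v{C}ech $2$-cocycle $\gamma$ with values in $\Theta_X$ and a $1$-cochain $\beta$ with values in $f^*\Theta_X$. They satisfy $f^*\gamma=\delta\beta$. Changing the $\varphi_{ab}$ by a cochain $\theta$ changes $\gamma$ by $\delta\theta$ and $\beta$ by $f^*\theta$.

By injectivity on $H^2$, we can change the $\varphi_{ab}$ so that $\gamma=0$. Then $\beta$ is a cocycle. By surjectivity on $H^1$, we can change the $\varphi_{ab}$ by a cocycle so that $\beta$ is a coboundary. Finally, we change the $f_a$ so that $\beta=0$. Now the $U'_a$ glue to a lift $X'$, and the $f_a$ glue to a morphism $Y'\to X'$.

In case (a), the hypothesis follows from the projection formula. In case (b), it follows from the cohomology sequence of $0\to\Theta_X(-Y)\to\Theta_X\to\Theta_X|_Y\to0$.
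\end{proof}

Next, let $f:Y\to X$ be the blow-up of a smooth variety in a smooth subvariety $Z$ of codimension $c\geq2$. The exceptional divisor is a $\PP^{c-1}$-bundle $g:E\to Z$, and its normal bundle $\OO_E(E)$ is $\OO(-1)$ on each fiber. We have the standard formulas
\begin{equation}\label{eq:standard}
Rf_*\OO_Y=\OO_X,\qquad Rg_*\OO_E=\OO_Z,\qquad Rg_*\OO_E(E)=0.
\end{equation}
For the first, see \cite[Expos\'e VII, Lemme 3.5]{SGA6}. The other two follow from the cohomology of projective space.

\begin{Proposition}[Kodaira]\label{prop:divisor}
Every lift $Y'$ of $Y$ to $A$ contains a lift of $E$ as a Cartier divisor.
\end{Proposition}

\begin{proof}
By induction, we have such a divisor $\bar E\subset\bar Y$. Any lift $z$ of a local equation of $\bar E$ is a non-zero-divisor modulo $\mm$, so it defines a Cartier divisor that is flat over $A$. The other lifts of the equation are the $z+\varepsilon r$, and two of them define the same divisor if and only if the functions $r$ agree on $E$. Thus the local lifts of $\bar E$ form a torsor under the sheaf $\OO_E(E)$. This torsor has a global section, because $H^1(E,\OO_E(E))=0$ by \eqref{eq:standard}.
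\end{proof}

\subsection{The obstruction}\label{subsec:frobenius}

From now on, we fix the curve
$$
C\,=\,\{x^{2p+1}+y^{2p+1}+z^{2p+1}=0\}\,\subset\,\PP^2_k.
$$
It is smooth of genus at least $2$, and the same equation lifts it projectively to $W(k)$. Its $k$-linear Frobenius is the morphism of degree $p$
$$
F\,:\,C\,\to\,C,\qquad (x:y:z)\,\mapsto\,(x^p:y^p:z^p).
$$
For $E=C$ and $A=W_2(k)$, the next lemma is well known, see \cite[Lemma I.5.4]{raynaud2}.

\begin{Lemma}\label{lem:frobenius}
Let $g:E\to C$ be a $\PP^r$-bundle with $r\geq0$. Suppose that $F\circ g$ lifts to an $A$-morphism $q:E'\to C'$ between some lifts of $E$ and $C$. Then $pA=0$.
\end{Lemma}

\begin{proof}
The differential $dq$ is a global section of the locally free sheaf
$$
\mathcal{G}\,=\,\mathcal{H}om(q^*\Omega^1_{C'/A},\,\Omega^1_{E'/A}).
$$
Since $\PP^r$ has no non-zero $1$-forms, we have $g_*\Omega^1_E=\Omega^1_C$. Hence
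$$
H^0(E,\,\mathcal{G}\otimes_Ak)\,=\,H^0(C,\,\Omega^1_C\otimes F^*\Theta_C)\,=\,0,
$$
because the invertible sheaf on the right has degree $(1-p)\deg\Omega^1_C<0$. By flatness, a composition series of $A$ induces a finite filtration of $\mathcal{G}$ with all quotients isomorphic to $\mathcal{G}\otimes_Ak$. Therefore $H^0(E',\mathcal{G})=0$, and so $dq=0$.

The point $P=(0:-1:1)$ of $C$ is fixed by $F$, and $t=x/z$ is a local parameter at $P$ with $F^*t=t^p$. Choose a closed point of $E$ over $P$. Since $E'$ is smooth over $A$, its complete local ring at this point is $A[[t_0,\dots,t_r]]$, where we may take $t_0$ to be a lift of $g^*t$. Let $\phi$ be the pull-back under $q$ of a lift of $t$ to $C'$. Then $\phi\equiv t_0^p$ modulo $\mm$, so the coefficient $a$ of $t_0^p$ in $\phi$ is a unit. From $dq=0$ we get $\partial\phi/\partial t_0=0$. The coefficient of $t_0^{p-1}$ in this derivative is $pa$, and thus $p=0$ in $A$.
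\end{proof}

\subsection{The examples}\label{subsec:examples}

We first prove Theorem \ref{thm:main}(1).

\begin{Theorem}\label{thm:ruled}
For $d\geq3$, use the inclusions $C\subset\PP^2_k\subseteq\PP^{d-1}_k$ to define
$$
\Gamma\,=\,\{(F(x),x)\,:\,x\in C\}\,\subset\,X\,=\,C\times\PP^{d-1}_k.
$$
Then $\Gamma$ is a smooth curve and $X$ lifts projectively to $W(k)$. If the blow-up $Y$ of $X$ in $\Gamma$ lifts to $A$, then $pA=0$.
\end{Theorem}

\begin{proof}
The second projection identifies $\Gamma$ with $C$, and both factors of $X$ lift projectively to $W(k)$. Let $g:E\to\Gamma\cong C$ be the exceptional divisor, and let $\pi:Y\to C$ be induced by the first projection. Then $\pi|_E=F\circ g$, and $R\pi_*\OO_Y=\OO_C$ by \eqref{eq:standard}.

Let $Y'$ be a lift of $Y$ to $A$. By Proposition \ref{prop:maps}(a), $\pi$ lifts to a morphism $Y'\to C'$. By Proposition \ref{prop:divisor}, $E$ lifts to some $E'\subset Y'$. The composite $E'\to Y'\to C'$ lifts $F\circ g$, so $pA=0$ by Lemma \ref{lem:frobenius}.
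\end{proof}

To prove Theorem \ref{thm:main}(2), we cut this example down to a surface. Passing to an ample divisor is a familiar way to produce non-liftable surfaces, compare \cite{vDdB}.

\begin{Theorem}\label{thm:projective}
There is a smooth connected surface $S\subset\PP^5_k$ with the following property. If $d\geq5$ and the blow-up of $\PP^d_k$ in $S\subset\PP^5_k\subseteq\PP^d_k$ lifts to $A$, then $pA=0$.
\end{Theorem}

\begin{proof}
Let $Y$ be the projective threefold given by the case $d=3$ of Theorem \ref{thm:ruled}. By Bertini's theorem, a general member $S$ of a high multiple of an ample class on $Y$ is smooth and connected. By Serre duality and Serre vanishing, it satisfies
$$
H^2(Y,\,\Theta_Y(-S))\,\cong\,H^1(Y,\,\Omega^1_Y\otimes\omega_Y(S))^\vee\,=\,0.
$$
Like any smooth projective surface, $S$ embeds into $\PP^5_k$ by a general linear projection \cite[Chapter II, \S5.4]{shafarevich}.

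Suppose that the blow-up of $\PP^d_k$ in $S$ lifts to $A$. Then its exceptional divisor lifts by Proposition \ref{prop:divisor}. This divisor is a projective bundle over $S$, so $S$ lifts by Proposition \ref{prop:maps}(a). Hence $Y$ lifts by Proposition \ref{prop:maps}(b), and Theorem \ref{thm:ruled} gives $pA=0$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Counter-examples with nodes}\label{sec:surfaces}

On a surface, blowing up the graph of Frobenius has no effect. Instead, we make the graph a component of the branch curve of a double cover.

\begin{proof}[Proof of Theorem \ref{thm:surfaces}]
Let $T=C\times C$ and $\Gamma=\{(F(x),x):x\in C\}\subset T$. Let $\LL=\OO_T(m,m)$, with $m$ so large that $\LL^{2}(-\Gamma)$ is very ample and $H^1(T,\Theta_T\otimes\LL^{-1})=0$. Choose a smooth curve $B\in|\LL^2(-\Gamma)|$ that meets $\Gamma$ transversally, and a section $s$ of $\LL^2$ with divisor $\Gamma+B$. Let $X\to T$ be the double cover $t^2=s$. Its singularities lie over $\Gamma\cap B$ and are of type $A_1$. Since plane curves are projectively normal, $s$ is given by a bihomogeneous polynomial. Lifting its coefficients, we obtain a projective lift of $X$ to $W(k)$.

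Any two birational smooth proper surfaces are connected by blow-ups and blow-downs of points. A lift descends along such a blow-up by Proposition \ref{prop:maps}(a), and it ascends by blowing up a section through the point. It therefore suffices to show that the minimal resolution $Y$ of $X$ does not lift to $W_2(k)$. Suppose that $Y'$ is a lift.

We first lift the branch curve. Since $A_1$-singularities are rational, the morphism $h:Y\to T$ satisfies $Rh_*\OO_Y=\OO_T\oplus\LL^{-1}$. By the choice of $m$, Proposition \ref{prop:maps} applies and yields a lift $h':Y'\to T'$. As $R^1h_*\OO_Y=0$, the sequence
$$
0\,\to\,h_*\OO_Y\,\xrightarrow{\ p\ }\,h'_*\OO_{Y'}\,\to\,h_*\OO_Y\,\to\,0
$$
is exact. So locally on $T'$, the algebra $h'_*\OO_{Y'}$ is free with basis $1,\tau$, where $\tau$ lifts a generator $t$ of $\LL^{-1}$. Since $2$ is invertible, we may take $\tau$ of trace zero, which determines it up to a unit of $\OO_{T'}$. Then $\tau^2\in\OO_{T'}$ by the Cayley--Hamilton theorem, and the local equations $\tau^2=0$ define a lift $\Delta\subset T'$ of $\Gamma+B$.

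Next, we lift $\Gamma$. Away from $B$, we can use $\Delta$. Near a point $P\in\Gamma\cap B$, write
$$
\tau^2\,=\,uv+pw,
$$
where $u$ and $v$ lift local equations of $\Gamma$ and $B$. By smoothness, there is a $W_2(k)$-valued point of $Y'$ whose reduction lies over $P$. At this point $\tau$, $u$ and $v$ take values in $pW_2(k)$, so $\tau^2$ and $uv$ take the value $0$. It follows that $w(P)=0$ in $k$. Thus $w\equiv au+bv$ modulo $p$ near $P$ for some functions $a$ and $b$, and
$$
\tau^2\,=\,(u+pb)(v+pa).
$$
The equation $u+pb=0$ defines a lift of $\Gamma$ near $P$ that agrees with $\Delta$ away from $B$. These local lifts therefore glue to a lift $\Gamma'\subset T'$ of $\Gamma$.

Finally, the first projection $T\to C$ satisfies the hypothesis of Proposition \ref{prop:maps}, by the K\"unneth formula and $H^0(C,\Theta_C)=H^2(C,\Theta_C)=0$. Hence it lifts to a morphism $T'\to C'$. The composite $\Gamma'\to T'\to C'$ lifts $F$ to $W_2(k)$, which contradicts Lemma \ref{lem:frobenius}.
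\end{proof}

\end{document}
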